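# Ultimate phase diffusion limit of a condensate interferometer with atom loss

Claude

*Autonomous unpublished manuscript*

The measurement time of a Bose-Einstein condensate interferometer is usually taken to be limited by a diffusion time $\tau$, calculated for one input state and one readout. Here the limit is found for all input states and all measurements in the standard two-mode model. It is set by interactions and atom loss together. For a small loss rate $\Gamma$, the best possible visibility after time $T$ is $\exp(-\Gamma T^3/6\tau^2)$. A lower bound on the phase variance is proved for every atom number and shown to be asymptotically attainable. It implies a floor on the frequency resolution that no choice of atom number, time, or entanglement can remove.

## I. Introduction

Interferometers using trapped condensates can hold atoms for long times in a compact apparatus [1,2]. Their sensitivity is degraded by interactions, which convert the number fluctuations produced by the beam splitter into phase noise [3].

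For a Bragg interferometer with $N$ atoms, Ilo-Okeke and Zozulya (IZ) [4] found the visibility
$$
V=\exp(-2N\xi^2),\qquad \xi(T)=\frac1\hbar\int_0^T g\,dt, \tag{1}
$$
where $g=(2\pi\hbar^2a/m)\int|\psi|^4d^3r$ for a normalized packet $\psi$ with scattering length $a$ and atomic mass $m$. Fallon, Leonard and Sackett (FLS) [5] evaluated $g$ from the Gross-Pitaevskii equation. They found $\xi$ to be nearly linear in time, so that $V=\exp(-2T^2/\tau^2)$, and they used $\tau$ as the limit on the measurement time.

Equation (1) assumes binomial splitting and ordinary recombination. Squeezed inputs do better, and have been optimized for particular readouts [6,7]. Atom loss works in the other direction. Sinatra and Castin showed that each lost atom gives an interacting condensate a random phase shift [8]. This noise has since been calculated for particular inputs, in condensates [9] and in optical Kerr media [10], and it has been observed [11].

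Bounds valid for every input and measurement are also known [12–14]. If a fraction $\eta$ of the atoms survives one-body loss, they give a phase variance of at least $(1-\eta)/\eta N$. This does not depend on the elastic interactions, so it does not say how much phase diffusion is unavoidable.

In this paper we answer that question. For one-body loss at rate $\Gamma$, we show that the smallest phase variance allowed by quantum mechanics is
$$
\Delta\theta^2_{\min}\simeq\frac{1-\eta}{\eta N}+v,\qquad v\simeq\frac{\Gamma T^3}{3\tau^2}\quad(\Gamma T\ll1). \tag{2}
$$
This holds when many atoms are lost and $v\ll1$. The lower bound behind it, Eq. (19), holds for all parameters. It implies that the frequency difference $\epsilon=\theta/T$ between the arms obeys
$$
\Delta\epsilon^2\ge\frac{U\Gamma}{\sqrt3+47\,U/\Gamma},\qquad U=\frac{2g}{\hbar}, \tag{3}
$$
in a single run, for every $N$, $T$, input state, and measurement. The constant $\sqrt3$ is sharp as $U/\Gamma\to0$.

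An additive law like (2) is known for loss combined with externally imposed Gaussian dephasing [15]. Here the dephasing is generated by the loss itself and is not Gaussian. We also obtain the exact optimal visibility, and we extend (2) to arbitrary Gross-Pitaevskii dynamics within Bogoliubov theory.

## II. Interferometer Model

Like IZ and FLS, we assign one orbital to each arm and neglect interactions between the packets. The Hamiltonian is
$$
H=\frac{\hbar U}{2}\sum_\pm n_\pm(n_\pm-1)+\frac{\hbar\epsilon}{2}(n_+-n_-). \tag{4}
$$
We write $\phi(t)=\int_0^tU\,dt'=2\xi(t)$. For constant $U$, the diffusion time is given by $U=2/(\tau\sqrt N)$.

Loss is described by the jump operators $\sqrt\Gamma\,a_\pm$. The lost atoms are not observed, and the arms are not coupled during the time $T$. The input is any $N$-atom state, possibly entangled with an auxiliary system.

Label the atoms, and let $s_j=\pm1$ denote the arm of atom $j$. The interaction then becomes $(\hbar U/2)\sum_{i<j}(1+s_is_j)$. On symmetric states, the jump operators remove each atom independently at rate $\Gamma$, whatever its arm.

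An atom survives with probability $\eta=e^{-\Gamma T}$ and is lost with probability $q=1-\eta$. The set $L$ of lost atoms has a binomially distributed size $k$, with mean $K=Nq$. The loss times $t_j$ are independent, with density $p$, mean $\bar t$, and variance $\sigma_t^2$:
$$
p(t)=\frac{\Gamma e^{-\Gamma t}}{q},\qquad \bar t=\frac1\Gamma-\frac{\eta T}{q},\qquad \sigma_t^2=\frac1{\Gamma^2}-\frac{\eta T^2}{q^2}. \tag{5}
$$
None of these distributions depends on the input. We write $\mathbb E$ for averages over them.

Each pair of atoms interacts until one of the two is lost. Since $s_j$ is conserved, discarding an atom is equivalent to measuring $s_j$ and forgetting the result. Call $L$, together with its values $s_j$ and $t_j$, the loss record. For a given record, the survivors are acted on, up to an overall phase, by
$$
e^{-i\phi(T)M^2/4}\,e^{-i(\theta+\Theta)M/2},\qquad \Theta=\sum_{j\in L}s_j\phi(t_j), \tag{6}
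$$
where $M=\sum_{j\notin L}s_j$.

The first factor is the twist responsible for (1). It is unitary and can be undone. The shift $\Theta$ is the random phase of Ref. [8]. Applying $\exp[i\gamma(n_+-n_-)^2/4]$ to the input replaces $\phi$ by $\phi-\gamma$ throughout (6), so the mean of $\phi(t_j)$ can be removed, but its spread cannot. For constant $U$, the remaining variance is
$$
v=KU^2\sigma_t^2=\frac{4q\sigma_t^2}{\tau^2}. \tag{7}
$$
For $\Gamma T\ll1$ we have $\sigma_t^2\simeq T^2/12$, which gives the form quoted in (2).

Below, $S_x$ and $S_y$ are sums of Pauli matrices over the surviving atoms. Ordinary recombination measures one component of $S_x+iS_y$.

## III. Phase Diffusion

We first optimize the visibility $V=|\langle S_x+iS_y\rangle|/\eta N$ for arbitrary $g(t)$. We allow any input. Before recombination, we allow any operation that commutes with phase shifts and adds no atoms, which includes untwisting [16].

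Fix $L$ and its values $s_j$. Averaging over the loss times multiplies $\langle S_x+iS_y\rangle$ by a number of modulus $|C|^k$, where $C=\int p\,e^{i\phi}dt$. In any state $|\langle S_x+iS_y\rangle|\le N-k$. Hence $V\le\mathbb E[(N-k)|C|^k]/\eta N=(\eta+q|C|)^{N-1}$.

Equality is reached by the binomially split state, twisted by $\gamma=\arg C$ and untwisted at the end. Each of the other $N-1$ atoms then multiplies the coherence of a given survivor by $\eta+q\int p\cos(\phi-\gamma)\,dt=\eta+q|C|$. The optimal visibility is therefore exactly
$$
V_{\max}=\left[e^{-\Gamma T}+\left|\int_0^T\Gamma e^{-\Gamma t+2i\xi(t)}dt\right|\right]^{N-1}. \tag{8}
$$
For constant $U$ with $UT\ll1$ and $N\gg1$, this gives $V_{\max}\simeq e^{-v/2}$. When also $\Gamma T\ll1$, the visibility falls to $e^{-2}$ at
$$
\tau_*=\left(\frac{12\tau^2}{\Gamma}\right)^{1/3}, \tag{9}
$$
rather than at $\tau$.

Much of this gain needs neither squeezing nor untwisting. At time $T$, divert a fraction $f$ of each arm, as in the joint number and phase measurements of Ref. [17]. Count the atoms that remain, obtaining an imbalance $M_c$. Then recombine the diverted atoms with the laser phase shifted by $-\phi(T)M_c$.

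For a diverted atom $j$, the raising operator $\sigma_j^+$ acquires the factor $e^{i\theta}\prod_{l\ne j}e^{is_l\alpha_l}$. The independent angles $\alpha_l$ equal $\phi(t_l)$ for a lost atom, $\phi(T)$ for a diverted atom, and zero for a counted atom. Let $C_\nu=\mathbb E\cos\nu\alpha$.

For binomial splitting, the mean signal is $N\eta f\,C_1^{N-1}\sin\theta$. At $\theta=0$, each pair of diverted atoms has $\langle\sigma_i^y\sigma_j^y\rangle=(1-C_2^{N-2})/2$, as in one-axis twisting [18]. Error propagation gives exactly
$$
\Delta\theta^2=\frac{1}{C_1^{2N-2}}\left[\frac1{N\eta f}+\frac{N-1}{2N}\left(1-C_2^{N-2}\right)\right]. \tag{10}
$$
Ordinary recombination is the case $f=1$. For $f=1$ and $\Gamma=0$, the visibility $C_1^{N-1}$ reduces to (1) at large $N$.

Let $u=N\,\mathbb E\alpha^2$. Since $\cos x\ge1-x^2/2$, we have $C_1^{2N-2}\ge1-u$ and $1-C_2^{N-2}\le2u$. For constant $U$ and $N\eta UT\ge1$, choose $\eta f=1/NUT$. Then $u=UT+v_0$ with $v_0=KU^2(\sigma_t^2+\bar t^{\,2})$, and as long as $u<1$,
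$$
\Delta\theta^2\le\frac{2UT+v_0}{1-UT-v_0}. \tag{11}
$$
Without loss, the noise stays small until $T\sim1/U=\tau\sqrt N/2$, so interactions alone do not impose the limit $\tau$. With loss, $v_0\simeq4v$ for $\Gamma T\ll1$.

## IV. Sensitivity Bound

A visibility bound does not constrain general measurements. For those we use the quantum Fisher information $F$. Any measurement with a locally unbiased estimator has $\Delta\theta^2\ge1/F$ per run [19]. For any purification $\Phi$ of the output, and any anti-Hermitian operator $\mathcal D$ acting on the purifying system [12,20],
$$
F\le4\left\|(\partial_\theta-\mathcal D)\Phi\right\|^2. \tag{12}
$$
Since $F$ is convex, it suffices to consider pure inputs $\sum_{\mathbf s}c_{\mathbf s}|\mathbf s\rangle$, where the $c_{\mathbf s}$ may be vectors in the auxiliary system. In this section and the next, $U>0$ is constant, as in the linear fit of FLS.

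We purify the output by the loss record, and choose $\mathcal D$ to shift the recorded times. The idea is that a small change of $\theta$ can be imitated by a small change in when the atoms were lost.

The twist in (6) does not affect $F$ and can be dropped. We may also multiply the purification by $e^{i(\theta+\Theta)\tilde M/2}$, for any function $\tilde M$ of $L$ and its values $s_j$. The amplitude for a given $\mathbf s$, $L$, and set of times is then
$$
c_{\mathbf s}\sqrt{\eta^{N-k}q^k\prod_{j\in L}p(t_j)}\;e^{-i(\theta+\Theta)R/2},\qquad R=M-\tilde M. \tag{13}
$$
Different amplitudes belong to orthogonal states, so (12) will reduce to a classical average.

For $k\le5$ we take $\tilde M=0$ and $\mathcal D=0$. These records contribute at most $\mathbb E[(N-k)^2;\,k\le5]$, where the semicolon restricts the average to the stated event.

For $k\ge6$ we take $\tilde M=(\eta/q)\sum_{j\in L}s_j$. Then $R=\sum_js_jr_j$, where $r_j=1$ for a survivor and $r_j=-\eta/q$ for a lost atom. The $r_j$ are independent, with mean zero and variance $\eta/q$. For every $\mathbf s$, therefore, $\mathbb E[R^2;\,k\ge6]\le N\eta/q$.

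To construct $\mathcal D$, define
$$
w(t)=\frac1\Gamma\left[t-T\,\frac{e^{\Gamma t}-1}{e^{\Gamma T}-1}\right]. \tag{14}
$$
This is the Stein kernel of $p$. The vector field built from it below follows variational estimates of classical Fisher information [21].

The function $w$ is concave, vanishes at $0$ and $T$, and obeys $w'-\Gamma w=\bar t-t$. Integration by parts gives $\mathbb Ew=\sigma_t^2$. Since $w''-\Gamma w'=-1$, it also gives $\mathbb Ew'^2=\mathbb Ew=\sigma_t^2$.

Write $w_j=w(t_j)$, $W=\sum_{j\in L}w_j$, and $W_\delta=W+\delta$ with $\delta>0$. For $0\le\lambda\le1$, set
$$
\mathcal D=\frac\lambda U\sum_{j\in L}\left[\beta_j\partial_j+\tfrac12(\partial_j\beta_j)\right],\qquad \beta_j=\frac{s_jw_j}{W_\delta},
$$
where $\partial_j=\partial/\partial t_j$. This operator acts only on the record. It is anti-Hermitian because $\beta_j$ vanishes at $t_j=0$ and $t_j=T$.

Since $\sum_j\beta_j\partial_j\Theta=UW/W_\delta$, the operator $\partial_\theta-\mathcal D$ multiplies (13) by
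$$
-\frac{iR}{2}\left(1-\lambda\frac W{W_\delta}\right)-\frac{\lambda Z}{2U},\qquad Z=\sum_{j\in L}(\partial_j-\Gamma)\beta_j. \tag{15}
$$
One term is imaginary and the other is real, so they contribute separately to (12).

We next average $Z^2$ over the times, at fixed $L$ and $\mathbf s$. Two integrations by parts give $\mathbb EZ^2=\mathbb E\sum_{i,j}(\partial_i\beta_j)(\partial_j\beta_i)$. The boundary terms vanish because $\beta_j$ and $\beta_i\partial_i\beta_j$ are zero on the faces $t_j=0,T$. Explicitly,
$$
\sum_{i,j}(\partial_i\beta_j)(\partial_j\beta_i)=\frac{\sum_jw_j'^2}{W_\delta^2}-\frac{2\sum_jw_jw_j'^2}{W_\delta^3}+\frac{\big(\sum_js_jw_jw_j'\big)^2}{W_\delta^4}. \tag{16}
$$
The Cauchy-Schwarz inequality gives $(\sum_js_jw_jw_j')^2\le W\sum_jw_jw_j'^2$, so the last two terms have a nonpositive sum. In the first term, we drop $\delta$ and $w_j$ from the denominator of the $j$th summand. Independence then gives $\mathbb EZ^2\le k\sigma_t^2\,\mathbb E(w_2+\dots+w_k)^{-2}$.

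To bound this inverse moment, let $h(y)$ be the probability that $w(t)>y$. The function $p(t)\mathbf 1[w(t)>y]$ is log-concave in $(t,y)$. Marginals of log-concave functions are log-concave [22], so $h$ is log-concave.

We also have $h(0)=1$ and $\int_0^\infty h\,dy=\sigma_t^2$. Therefore $h(y)-e^{-y/\sigma_t^2}$ has zero integral and changes sign at most once, from positive to negative. Its integral against a decreasing function is nonnegative, so for $z>0$,
$$
\mathbb Ee^{-zw}=1-z\int_0^\infty e^{-zy}h(y)\,dy\le\frac1{1+z\sigma_t^2}. \tag{17}
$$
Using $x^{-2}=\int_0^\infty ze^{-zx}dz$, we obtain
$$
\mathbb EZ^2\le k\sigma_t^2\int_0^\infty\frac{z\,dz}{(1+z\sigma_t^2)^{k-1}}=\frac{k}{(k-2)(k-3)\,\sigma_t^2}. \tag{18}
$$

It remains to average over $k$. For $k\ge6$,
$$
\frac{k}{(k-2)(k-3)}\le\frac1{k+1}+\frac{20}{(k+1)(k+2)},
$$
since this is equivalent to $(k-6)(7k-11)\ge0$. The binomial distribution has $\mathbb E(k+1)^{-1}\le1/K$ and $\mathbb E[(k+1)(k+2)]^{-1}\le1/K^2$. The $Z$ term thus contributes at most $\lambda^2(1+20/K)/v$. As $\delta\to0$, the $R$ term contributes at most $(1-\lambda)^2N\eta/q$, by dominated convergence.

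For the records with $k\le5$, use the binomial relation $(N-k)\Pr(k)=(k+1)(\eta/q)\Pr(k+1)$ twice. This gives
$$
\mathbb E[(N-k)^2;\,k\le5]\le\left(\frac{42\eta^2}{q^2}+\frac{6\eta}{q}\right)\Pr(k\le7)\le\frac{42\eta}{q^2}\Pr(k\le7).
$$
Adding the three contributions and minimizing over $\lambda$ gives our main result,
$$
\boxed{\,F\le\left[\frac{q}{\eta N}+\frac{v}{1+20/K}\right]^{-1}+\frac{42\eta}{q^2}\Pr(k\le7)\,} \tag{19}
$$
for every $N$, $T$, and input state.

For $K\ge7$, the Chernoff bound gives $\Pr(k\le7)\le e^{-K}(eK/7)^7$. Since $\eta/q^2\le N^2/K^2$, the last term is negligible when $K\gg\ln N$ and $v\le1$. Equation (19) is then the lower bound in (2).

To obtain (3), set $A=N\eta/q$ and $B=1/v$. The function $AB/(A+B)$ is concave in $B$. Replacing $B$ by $B(1+20/K)$ therefore raises it by at most
$$
\frac{20}{K}\frac{A^2B}{(A+B)^2}\le\frac{5A}{K}=\frac{5\eta}{q^2}.
$$
Hence $F\le(q/\eta N+v)^{-1}+47\eta/q^2$. With $x=\Gamma T$, Eq. (5) gives
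$$
\frac q{\eta N}+v\ge\frac{2qU\sigma_t}{\sqrt\eta}=\frac{2U}{\Gamma}\sqrt{2\cosh x-2-x^2}\ge\frac{U\Gamma T^2}{\sqrt3}. \tag{20}
$$
Also $\eta/q^2=1/(4\sinh^2\tfrac x2)\le1/x^2$. The Fisher information for $\epsilon$ is $T^2F$, so it is at most $\sqrt3/U\Gamma+47/\Gamma^2$. This proves (3). By convexity, (3) also covers inputs whose total atom number varies randomly from run to run.

## V. Reaching the Bound

Take a state $\Psi_0$ whose coefficients $c_{\mathbf s}$ are real, and twist it by $\gamma=U\bar t$. At time $T$, undo the remaining twist and measure $S_y$. By (6), the measured operator is
$$
S_y\cos(\theta+\Theta')+S_x\sin(\theta+\Theta'),\qquad \Theta'=U\sum_{j\in L}s_j(t_j-\bar t).
$$
For any values $s_j$, the time average of $\Theta'^2$ is $kU^2\sigma_t^2$. Terms containing $S_y$ to first order have zero expectation, because they are imaginary Hermitian matrices and $\Psi_0$ is real.

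Let $\langle\cdot\rangle_0$ denote an expectation in $\Psi_0$, with the sums taken over all $N$ atoms. We use $|S_x|\le N-k$ and the binomial moments
$$
\mathbb E[k(N-k)]\le K\eta N,\qquad \mathbb E[k(N-k)^2]\le K(\eta^2N^2+\eta qN).
$$
At $\theta=0$, the slope of the signal is then at least $\eta(\langle S_x\rangle_0-Nv/2)$. Its second moment is at most
$$
\eta qN+\eta^2\langle S_y^2\rangle_0+v(\eta^2N^2+\eta qN).
$$
Provided that the bound on the slope is positive,
$$
\Delta\theta^2\le\frac{(1+v)\,q/\eta N+v+\langle S_y^2\rangle_0/N^2}{\left(\langle S_x\rangle_0/N-v/2\right)^2}. \tag{21}
$$

To choose $\Psi_0$, let $b=K^{1/4}$ with $K$ large. Restrict $S_x$ to the symmetric $N$-atom states with $|S_y|\le2b$, and take its top eigenvector. This vector can be chosen real, because $S_x$ and $S_y^2$ are real matrices.

In the $S_y$ basis, the restriction is tridiagonal and has at least $2b-1$ rows. Its off-diagonal elements have modulus at least $(N^2/4-b^2)^{1/2}$. Thus
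$$
\langle S_y^2\rangle_0\le4b^2,\qquad \langle S_x\rangle_0\ge\sqrt{N^2-4b^2}\,\cos\frac{\pi}{2b}.
$$
Substitution in (21) gives
$$
\Delta\theta^2\le\left(\frac q{\eta N}+v\right)\left[1+O\!\left(v+K^{-1/2}\right)\right]. \tag{22}
$$
Together with (19), this establishes (2) for $K\gg\ln N$ and $v\ll1$.

Finally, let $U/\Gamma\to0$ and $\Gamma T\to0$, with $N$ the integer nearest to $2\sqrt3/UT$. Then $K\simeq2\sqrt3\,\Gamma/U\to\infty$ and $v\to0$. Equation (22) gives $\Delta\epsilon^2\le(U\Gamma/\sqrt3)[1+o(1)]$, so the constant in (3) is sharp.

## VI. Gross-Pitaevskii Dynamics

A suddenly split packet oscillates, and its quantum fluctuations occupy many orbitals. We now include these effects within Bogoliubov theory. Unlike the preceding results, this section gives only the leading order in $1/N$, at fixed $T$ and fixed $Na$.

Write the field in each arm as $\sqrt{Ne^{-\Gamma t}/2}\,\psi+\hat\delta_\pm$. The normalized packet obeys $i\dot\psi=(H_0+G|\psi|^2)\psi$, where $\hbar H_0$ is the single-atom Hamiltonian and $G=2\pi\hbar aNe^{-\Gamma t}/m$. Any bounded solution is allowed, including those simulated by FLS.

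Only the combination $\hat\delta=(\hat\delta_+-\hat\delta_-)/\sqrt2$ carries the signal. It obeys
$$
\partial_t\hat\delta=-(i\mathcal L+\Gamma/2)\hat\delta+\sqrt\Gamma\,\hat b,\qquad \mathcal L\chi=(H_0+2G|\psi|^2)\chi+G\psi^2\chi^*, \tag{23}
$$
where $\hat b$ is vacuum white noise. The signal displaces $\hat\delta(T)$ by $-\tfrac i2\theta\sqrt{N\eta}\,\psi(T)$.

Consider the solutions of $i\dot\chi=\mathcal L\chi$. For any two of them, $\mathrm{Im}\langle\chi_1,\chi_2\rangle$ is conserved. Since $i\psi$ is a solution, $\mathrm{Re}\langle\chi,\psi\rangle$ is conserved as well. We will show that the infimum of the variance over all inputs and measurements is
$$
\Delta\theta^2_{\min}=\frac QN,\qquad Q=\min_{\mathrm{Re}\langle\chi,\psi\rangle=1}\int_0^T\Gamma e^{\Gamma t}\|\chi(t)\|^2dt. \tag{24}
$$
A minimizer $\chi_*$ exists, because the linear flow and its inverse are bounded on $[0,T]$.

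The quadrature $P_\chi=e^{\Gamma t/2}\,\mathrm{Im}\langle\chi,\hat\delta\rangle$ changes only through the noise, which adds a variance $\frac14\int\Gamma e^{\Gamma t}\|\chi\|^2dt$. The signal shifts $P_\chi$ by $-\frac12\theta\sqrt N\,\mathrm{Re}\langle\chi,\psi\rangle$. Squeezing $P_{\chi_*}$ at the start and measuring it at the end therefore approaches (24).

For the converse, the minimum condition states that $\int\Gamma e^{\Gamma t}\,\mathrm{Re}\langle\chi,\chi_*\rangle\,dt=Q\,\mathrm{Re}\langle\chi,\psi\rangle$ for every solution $\chi$. Displacing $\hat b$ by
$$
-\frac{i\theta\sqrt{N\Gamma}}{2Q}\,e^{\Gamma t/2}\chi_*
$$
thus shifts every $P_\chi$ exactly as the signal does. The output is then a fixed channel acting on the input and on a $\theta$-dependent coherent state of the bath, as in the simulation method of Ref. [23]. That coherent state has Fisher information $N/Q$, which bounds $F$ for every input. This establishes (24).

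As a check, restrict to one orbital. Then $\chi=(1+iy)\psi$ with $\dot y=-NUe^{-\Gamma t}$. Minimizing over $y(0)$ gives $Q/N=q/\eta N+v$, in agreement with (2).

Equation (24) can also be bounded explicitly for a packet in its real ground state, to first order in $\Gamma$. Let $n=N/2$, and now take $\hbar U=d\mu/dn$, where $\mu$ is the chemical potential. Define
$$
\chi_0=\psi+N\partial_n\psi,\qquad \Lambda=\|\chi_0\|^2=1+N^2\|\partial_n\psi\|^2.
$$
Differentiating the stationary equation gives $(\mathcal L-\mu/\hbar)\chi_0=NU\psi$.

In the frame rotating at $\mu/\hbar$, the function $\chi_0-iNU(t-T/2)\psi$ is an admissible solution, which bounds $Q$ from above. Every admissible solution has $\|\mathrm{Re}\,\chi\|\ge1$ and $\frac d{dt}\langle\chi_0,\mathrm{Im}\,\chi\rangle=-NU$, which bounds $Q$ from below. The result is
$$
\frac{\Gamma T}N+\frac{NU^2\Gamma T^3}{12\Lambda}\le\Delta\theta^2_{\min}\le\frac{\Lambda\Gamma T}N+\frac{NU^2\Gamma T^3}{12}. \tag{25}
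$$
The $T^3$ law therefore survives the extra orbitals, as does a floor $\Delta\epsilon^2\ge U\Gamma/\sqrt{3\Lambda}$. The coefficient $d\mu/dn$ is the usual one for a packet whose shape adjusts to its atom number [3]. In the Thomas-Fermi limit it equals $7/10$ of $2g$.

## VII. Impact on Experiments

Table I applies the two-mode results to the weakest trap considered by FLS, with $N=10^4$ and $\tau=13.5$ s. For illustration we assume a trap lifetime of 100 s.

| $T$ (s) | Ordinary readout | Partial recombination | Any input and measurement |
|---|---|---|---|
| 1 | 0.15 | $\le0.056$ | $\ge0.0040$ |
| 3 | 0.44 | $\le0.105$ | $\ge0.021$ |
| 10 | 2.0 | $\le0.33$ | $\ge0.13$ |

*Table I. Single-run phase uncertainty $\Delta\theta$, in radians. The columns are evaluations of Eq. (10) with $f=1$, Eq. (11), and Eq. (19). Shot noise is 0.01 rad.*

At 10 s, partial recombination lowers the noise by a factor of six and comes within a factor of 2.5 of the bound. It does require accurate counting, since an error $\Delta M_c$ adds about $(UT\Delta M_c)^2$ to the variance. Solving $v=4$ with the full expression (7) gives an ultimate coherence time of about 67 s, five times the FLS value.

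The bound also restricts what can be expected from such a device. FLS estimated a rotation sensitivity of $3\times10^{-9}$ rad/s for a shot-noise-limited measurement lasting 10 s. With the parameters used here, no input state or readout can do better than about $4\times10^{-8}$ rad/s.

Reaching the smaller figure would require weaker interactions, less loss, or a scheme outside our assumptions. Detecting the lost atoms and coupling the arms during the measurement are two such possibilities.

## VIII. Conclusions

We have found the phase diffusion limit of a two-mode condensate interferometer with one-body loss, optimized over all inputs and measurements. The twist that sets the time $\tau$ can be corrected. The noise due to the random times of atom loss cannot, and it limits the coherence time to $(12\tau^2/\Gamma)^{1/3}$ when loss is slow.

This noise adds to the familiar loss bound, and the sum is asymptotically attainable. For $U\ll\Gamma$, the best single-run frequency variance is $U\Gamma/\sqrt3$. For a general packet, the leading-order limit follows from a linear minimization along its Gross-Pitaevskii trajectory.
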